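# CHAOS IN CHUA'S CIRCUIT BY MEANS OF CLOSED-FORM INEQUALITIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Averaging two directed rounding modes has been reported to turn the double scroll of Chua's circuit into a periodic orbit, and the periodic result was proposed as the correct one. We show that the averaging algorithm is a first-order method even in exact arithmetic. We then give closed-form inequalities on the eigenvalues of the circuit which force a topological horseshoe. They hold for the reported circuit, for the classical double scroll, and for the circuit in Galias's computer-assisted proof. In each case a return map has topological entropy at least $\log 1.839$. No numerical integration is used.

## 1. INTRODUCTION

Much of what is believed about nonlinear circuits comes from simulation. Chua's circuit is the standard example, and the double scroll is its best known attractor [1].

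Simulations are carried out in floating point. Silva, Nepomuceno, Amaral and Silva [2] coupled two fourth-order Runge–Kutta (RK4) runs, rounded towards $-\infty$ and $+\infty$, through their average. The double scroll gave way to a periodic solution. They favoured this solution, but left open which result is correct. The same construction was later reported to suppress chaos in the Lorenz system [3].

Rigorous results on the circuit are of two main kinds. The first uses homoclinic orbits. Chua, Komuro and Matsumoto [4] obtained Shilnikov chaos in this way, and analytic proofs of horseshoes near such orbits exist for related piecewise linear systems [5]. These arguments apply near special parameter values and do not decide whether a prescribed circuit is chaotic. The second kind uses interval arithmetic on a computer. For one prescribed circuit, Galias [6] established the golden-mean subshift, whose entropy is $\log 1.618\ldots$ A trapping region has also been verified for a smooth version of the circuit [7].

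This article gives a test for prescribed circuits that can be checked by hand. To our knowledge, it yields the first proof of chaos without computer assistance at the classical double scroll parameters. The description of the circuit by eigenvalues and half-return maps goes back to [4]. The topological tool is stretching along paths [8, 9]. The new part is a set of estimates that control whole families of trajectories, including those which graze the break point of the diode.

## 2. OBJECTIVES

The first aim is to identify what the algorithm of [2] computes. The second, and main, aim is to decide without simulation whether the circuit has chaotic solutions. The third is to show that these solutions survive discretization with a small step, with or without averaging.

## 3. METHODS

### 3.1 The circuit

The equations are

$$C_1\dot v_1=\frac{v_2-v_1}{R}-i_d(v_1),\qquad C_2\dot v_2=\frac{v_1-v_2}{R}+i_L,\qquad L\dot i_L=-v_2-R_0i_L .\tag{1}$$

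The diode current $i_d$ is odd and continuous, with slope $m_1$ for $|v_1|\le B_p$ and $m_0$ outside. For $R_0=0$ these are the equations in the program of [2].

Put $x=v_1/B_p$, $\alpha=C_2/C_1$, $\beta=R^2C_2/L$, $\delta=RR_0C_2/L$ and $c_j=\alpha(1+Rm_j)$. With time unit $RC_2$, the Jacobians $J_0$ (for $|x|>1$) and $J_1$ (for $|x|<1$) have characteristic polynomials

$$\chi_j(z)=(z+c_j)\big((z+1)(z+\delta)+\beta\big)-\alpha(z+\delta).$$

Table 1 lists the four circuits studied.

- Set I is that of the program in [2]: $R=1978.5\ \Omega$, $L=19.2$ mH, $C_1=10$ nF, $C_2=100$ nF, $m_0=-0.37$ mS, $m_1=-0.68$ mS.
- Set II is the one tabulated in [2], which has $R=1980\ \Omega$ and $L=19$ mH instead.
- Set III is the classical double scroll [1].
- Set IV is that of [6]: $R=0.33065$, $R_0=0.00036$, $L=0.06913$, $C_1=1$, $C_2=9.3515$, $m_0=-2.1849$, $m_1=-3.4429$.

**Table 1.** Dimensionless parameters.

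| | I | II | III | IV |
|---|---|---|---|---|
| $\alpha$ | 10 | 10 | 9 | 9.3515 |
| $\beta$ | 20.387824 | 20.633684 | 100/7 | 14.789442 |
| $\delta$ | 0 | 0 | 0 | 0.016102 |
| $c_0$ | 2.67955 | 2.674 | 18/7 | 2.595629 |
| $c_1$ | −3.4538 | −3.464 | −9/7 | −1.294200 |

### 3.2 Coordinates

We consider any circuit for which, after rescaling time, $J_0$ has eigenvalues $-\gamma,\mu,\bar\mu$ and $J_1$ has eigenvalues $\lambda,\nu,\bar\nu$, where

$$\mu=\sigma+i,\qquad \nu=-\rho+i\omega,\qquad \gamma,\sigma,\lambda,\rho,\omega>0 .$$

Define

$$G=|\gamma+\mu|^2,\quad k=\frac{|\gamma+\nu|^2}{G},\quad \ell=\frac{\gamma|\mu|^2}{|\nu|^2},\quad z_e=\frac{k\ell}{\gamma},\quad r=\frac\rho\omega,\quad \varepsilon=e^{-\pi r},\quad g=e^{2\pi\sigma}.$$

We have $J_1=J_0+Ke_1e_1^T$, and the traces give $K=\lambda-2\rho+\gamma-2\sigma$. For $x\ge-1$ the vector field is

$$F(X)=J_0(X-X_*)-K(1-x)_+e_1,\qquad J_0X_*=-Ke_1 .$$

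Since $\det J_1=(1-x_*)\det J_0$, the first coordinate of $X_*$ is $x_*=1+\lambda/\ell$. Put $\xi=(x_*-x)/(x_*-1)$ and $u=\xi-1$. The *outer region* $x\ge1$ is $u\le0$. The *middle region* is $0\le u\le2\ell/\lambda$.

By (1), no eigenvector of $J_0$ has zero first component. Hence there are modal coordinates $s\in\mathbb R$ and $\zeta=p+iq$ with

$$\xi=s+p,\qquad s'=-\gamma s+(\lambda+\gamma)k\,u_+,\qquad \zeta'=\mu\zeta+b\,u_+ .\tag{2}$$

Here $(\lambda+\gamma)k$ is the residue at $-\gamma$ of $Ke_1^T(z-J_0)^{-1}e_1=1-\det(z-J_1)/\det(z-J_0)$. The value of $b$ is not needed.

Let $P=\sigma p-q$. In the outer region,

$$p'=P,\qquad \xi'=P-\gamma s,\qquad \xi''=Gs+2\sigma\xi'-|\mu|^2\xi .\tag{3}$$

On the plane $u=0$ we use the coordinates $(d,s)$, with $d=u'$. There

$$P=d+\gamma s,\qquad \zeta=1-s+i\big(\sigma-(\gamma+\sigma)s-d\big).\tag{4}$$

The *phase* is $\theta=\arg\zeta\in[-\pi/2,3\pi/2)$, and the *amplitude* is $A=|\zeta|e^{-\sigma\theta}$. In the outer region $\theta'=1$ and $A$ is constant, except that $A$ is multiplied by $g$ when the phase passes $3\pi/2$ and a new turn begins. Also,

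$$\nabla_{(p,q)}\log A=(p+\sigma q,\ q-\sigma p)/|\zeta|^2 .\tag{5}$$

On the plane this gives $\partial_d\log A=P/|\zeta|^2$, so $A$ increases with $d$ for $d\ge0$ and $0\le s<1$.

**Lemma 1.** *In the middle region, the variables $D=u'-\lambda u$ and $Z=s-ku$ satisfy*

$$u'=\lambda u+D,\qquad D'=(\gamma-2\rho)D+GZ-|\mu|^2,\qquad Z'=-kD-\gamma Z .\tag{6}$$

*Proof.* The last equation follows from (2). Across the plane, $u''$ jumps by $Kd$, so (3) gives the second equation when $u=0$. An additional term $cu$ in it would give the characteristic polynomial the value $-c(\lambda+\gamma)$ at $\lambda$. Hence $c=0$. ∎

The solution of (6) that starts at the point $(d,s)$ of the plane is

$$\begin{aligned}D+\ell&=e^{-\rho t}\big[(d+\ell)\cos\omega t+D_1\sin\omega t\big],&\omega D_1&=(\gamma-\rho)d+Gs+\rho\ell-|\mu|^2,\\ Z-z_e&=e^{-\rho t}\big[(s-z_e)\cos\omega t+Z_1\sin\omega t\big],&\omega Z_1&=-kd-(\gamma-\rho)s-\rho z_e .\end{aligned}\tag{7}$$

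The function $H(D,Z)=(\lambda+\gamma)(D-|\mu|^2/\lambda)+GZ$ satisfies $H'=\lambda H-|\lambda-\nu|^2D$. Therefore

$$|\lambda-\nu|^2u(t)=e^{\lambda t}H(d,s)-H(D(t),Z(t)).\tag{8}$$

For fixed $t$, all these expressions are affine in $(d,s)$.

### 3.3 The inequalities

Choose angles $\varphi_1\in(0,\pi)$, $\varphi_2\in\{\pi,3\pi/2\}$ and $\theta_0\in[\pi/4,\pi/2)$. Choose an integer $n\ge1$ and positive numbers $\bar s,\bar d,a,A_1,A_2$ with $A_2>\max(1,A_1)$. Set

$$T_j=\frac{\varphi_j}{\omega},\qquad w_d=d+\ell+i\,\frac{(\gamma-\rho)d+\rho\ell-|\mu|^2}{\omega},\qquad (S,\Theta)=\begin{cases}(1,\pi/2),&\varphi_2=\pi,\\(6/5,3\pi/4),&\varphi_2=3\pi/2.\end{cases}$$

The hypotheses are the following.

**(H1)** $k<1$, $(1+\varepsilon)z_e<1$, $(G+1)\bar s<1$, and
$$\varepsilon\Big[e^{r^2/2}\max_{d\in\{0,\bar d\}}|w_d|e^{-r\arg w_d}+G\bar s/\omega\Big]<\ell .$$

**(H2)**
$$\sigma+\sqrt{A_2^2-(1-\bar s)^2}<\bar d,\qquad Se^{-\gamma(2\pi-\theta_0-\Theta)}<\bar s,\qquad \bar se^{\gamma(\pi/2-\theta_0)}+A_2\cos\theta_0<1 .$$

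**(H3)** If $\varphi_2=3\pi/2$, then $\bar s<z_e$, $\gamma(1-k)>\rho$, and
$$z_e+\varepsilon\sqrt{z_e^2+\Big(\frac{k\bar d+\gamma\bar s+\rho z_e}{\omega}\Big)^2}<\frac65,\qquad (1-k)\ell-\frac\varepsilon\omega\Big||\mu|^2-\rho(1-k)\ell\Big|>\frac{1+\sigma}5 .$$

**(H4)** For $j=1,2$, the affine function $u(T_j)$ is increasing in $d$. For $0\le s\le\bar s$ it vanishes on a segment $E_j=\{d=d_j(s)\}$ with $0<d_j(s)<\bar d$. Let $\hat E_j$ be the segment of the plane traced by $(D(T_j),Z(T_j))$ as $(d,s)$ runs over $E_j$. Then
$$A>A_1\text{ on }E_1,\qquad A<A_2\text{ on }E_2,\qquad gA>A_2\text{ on }\hat E_1,\qquad gA<a\text{ on }\hat E_2 .$$

**(H5)** $ag^n<A_1$ and $ag^{n-1}e^{\sigma^2/2}+\bar s<1$.

Hypothesis (H4) describes a fold: a visit of length $T_1$ to the middle region is followed by a large turn, and a visit of length $T_2$ by a small one. The next two lemmas assume (H1)–(H4) and control all visits of length at most $T_2$.

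### 3.4 Passage through the middle region

**Lemma 2.** *Consider the solution of (6) from a point $(d,s)\in[0,\bar d]\times[0,\bar s]$ of phase $\theta$.*

*(a) If $d=0$, then $u<0$ for $t>0$, and we put $T=0$. If $d>0$, then $u$ has at most one positive zero $T$, and $u'(T)<0$. We put $T=\infty$ if there is none.*

*(b) If $0<T\le T_2$, the solution stays in the middle region until time $T$. Its exit values, marked by hats, satisfy $0\le\hat s\le S$, $\hat\zeta\ne0$ and $\theta\le\hat\theta\le\Theta$. Moreover, $\hat P\le0$ or $\hat s\le s$.*

*Proof.* (a) Let $O=D+\ell$. For $s=0$ we have $O=|w_d|e^{-\rho t}\cos(\omega t-\arg w_d)$. On its first negative lobe write $\omega t=\arg w_d+\pi+y$, with $|y|\le\pi/2$. Since $\cos y\le e^{-y^2/2}$,

$$-O\le\varepsilon e^{r^2/2}|w_d|e^{-r\arg w_d}.$$

Later lobes are smaller. The term in $s$ adds at most $\varepsilon G\bar s/\omega$ to $-O$, and $O$ is affine in $d$. So (H1) gives

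$$O(t)>-\ell\qquad(t\ge0).\tag{9}$$

Let $t_0<\pi/\omega$ be the first zero of $O$. Then $O\le0$ on $[t_0,\pi/\omega]$, and afterwards $O(t)=-\varepsilon O(t-\pi/\omega)<\ell$ by (9). Thus $D<0$ for $t\ge t_0$.

On $[0,t_0)$, $\log O$ is strictly concave. If $d>0$, it follows that $D$ changes sign exactly once, from positive to negative. If $d=0$, then $D'(0)=Gs-|\mu|^2<0$, so $D<0$ for all $t>0$. Now (a) follows from $(e^{-\lambda t}u)'=e^{-\lambda t}D$.

(b) By (9), $u(t)=-\int_t^Te^{\lambda(t-\tau)}D(\tau)\,d\tau<2\ell/\lambda$, so the plane $x=-1$ is not reached. Equation (2) gives $\hat s\ge0$. At entry, $\tan\theta=\sigma-P/p\le\sigma$.

Suppose first that $T\le\pi/\omega$. The function $Z'$ is a damped oscillation with $Z'(0)<0$, so on $[0,\pi/\omega]$ the function $Z$ first decreases and then increases. There are two cases.

- If $Z'(T)\le0$, then $\hat s\le s$.
- If $Z'(T)>0$, then $\hat s\le Z(\pi/\omega)\le(1+\varepsilon)z_e<1$. Also $\gamma\hat s<-k\hat d$ by (6), so $\hat P<(1-k)\hat d<0$.

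In both cases $\hat p>0$, so $|\hat\theta|<\pi/2$. If $\hat P\le0$, then $\hat\theta\ge\arctan\sigma\ge\theta$. Otherwise $0<\hat P<\gamma\hat s\le P$ and $\hat p\ge p$, and again $\hat\theta\ge\theta$.

Now suppose that $\pi<\omega T\le3\pi/2$, so that (H3) applies. Since $e^{-\rho T}\le\varepsilon$, equation (7) and the Cauchy–Schwarz inequality give $\hat s<6/5$. Also

$$\hat P=-(1-k)\ell+e^{-\rho T}\big[(P+(1-k)\ell)\cos\omega T+(D_1+\gamma Z_1)\sin\omega T\big],$$

where

$$\omega(D_1+\gamma Z_1)=(\gamma(1-k)-\rho)d+(G-\gamma^2+\gamma\rho)s+\rho(1-k)\ell-|\mu|^2\ \ge\ \rho(1-k)\ell-|\mu|^2 .$$

The sine and cosine are nonpositive, so (H3) gives $\hat P<-(1+\sigma)/5$. As $\hat p>-1/5$, we get $\hat q=\sigma\hat p-\hat P>1/5$. Hence $\arctan\sigma<\hat\theta<3\pi/4$. ∎

### 3.5 The return map

Let

$$\Sigma=\{\theta=-\theta_0,\ 0<A\le A_2,\ 0\le s\le\bar s\}.$$

By (H2), $\Sigma$ lies in $\xi<1$. Follow a point of $\Sigma$ up to the phase $\arctan\sigma$. If it does not meet the plane $u=0$, put $T=0$.

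Otherwise, the first contact has $d\ge0$ and $0\le s\le\bar s$. If $q\ge0$ there, then $d\le\sigma$. If $q<0$, then $|\zeta|\le A_2$ and $p\ge1-\bar s$. In both cases (4) and (H2) give $d<\bar d$, and Lemma 2 defines $T$.

**Lemma 3.** *(a) The function $T:\Sigma\to[0,\infty]$ is continuous. It vanishes if $Ae^{\sigma^2/2}+\bar s<1$. It is less than $T_1$ if $A\le A_1$, and greater than $T_2$ if $A=A_2$.*

*(b) On $\{T\le T_2\}$, the amplitude $A^+$ of the next turn is defined and continuous. We have $A^+=gA$ if $T=0$, $A^+>A_2$ if $T=T_1$, and $A^+<a$ if $T=T_2$.*

*(c) If also $A^+\le A_2$, the orbit returns to $\Sigma$ within time $2\pi+T_2$. The first return map $\Pi$ is continuous on this set.*

*Proof.* We first show that an orbit with $T\le T_2$ completes its turn in the outer region. Start from its exit point, from its point of tangency, or, if it misses the plane, from the phase $\arctan\sigma$. At that point $\xi'\le0$.

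If $P>0$ there, then $s\le\bar s$, by Lemma 2 in the case of an exit. While $P>0$, $p$ increases, so $\xi\ge1-\bar s$. At any zero of $\xi'$, (3) then gives $\xi''\le G\bar s-(1-\bar s)<0$. So $\xi$ decreases until the phase $\arctan\sigma$.

Between the phases $\arctan\sigma$ and $\pi$ we have $P\le0$, and $\xi$ decreases by (3). Between $\pi$ and $3\pi/2$ we have $\xi\le s\le Se^{-\gamma(\pi-\Theta)}<1$. For $S=6/5$ this last inequality holds because (H1) and (H2) give $e^{-\gamma\pi}<5/12<(5/6)^4$.

(a) Missing the plane is an open condition. At a transversal entry, $(d,s)$ is continuous, and so is $T$ by Lemma 2(a). Near a tangency, orbits either miss the plane or enter close to the point of tangency. Their values of $T$ tend to zero, since $u(t)<0$ for every $t>0$ when $d=0$. Thus $T$ is continuous.

The condition for $T=0$ follows from $e^{\sigma\theta}\cos\theta\le e^{\sigma^2/2}$ for $|\theta|\le\pi/2$. For an orbit that meets the plane, $T-T_j$ has the sign of $d-d_j(s)$. Since $A$ increases with $d$, (H4) shows that $T\ge T_1$ forces $A>A_1$, and that $T\le T_2$ forces $A<A_2$. An orbit that misses the plane has $A<1$, as is seen at $\theta=0$.

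(b) The turn ends at the first contact with the closed set $\{\xi\le1,\ p=0,\ q\le0\}$. This contact is transversal and has $\xi<1$ and $q<0$, so it depends continuously on the initial point. The stated values follow from (H4) and the definition of $A$.

(c) Between the phases $-\pi/2$ and $-\theta_0$ of the next turn, (H2) gives

$$\xi\le\bar se^{\gamma(\pi/2-\theta_0)}+A_2\cos\theta_0<1 .$$

The orbit therefore arrives transversally at $\Sigma$, with $0\le s\le Se^{-\gamma(2\pi-\theta_0-\Theta)}<\bar s$. Since $\hat\theta\ge\theta$, this is its first return, and it has spent at most $2\pi$ in the outer region. ∎

## 4. RESULTS

### 4.1 What the averaged algorithm computes

In [2, 3], two states $X_m$ and $Y_m$ are advanced together. The state $X_{m+1}$ is obtained by one Runge–Kutta step for $U'=F((U+Y_m)/2)$ from $U=X_m$, and $Y_{m+1}$ is obtained symmetrically. The other state is passed to the solver as an extra argument, which the standard routine `ode4` keeps fixed during the stages.

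**Theorem 1.** *Let $\Psi_h$ be an explicit Runge–Kutta method of order at least two for $F$. Put $M_m=(X_m+Y_m)/2$ and*

$$N_h=2\Psi_{h/2}-\mathrm{id}.$$

*If each step has rounding error at most $\Delta$, in any rounding mode, then*

$$|M_{m+1}-N_h(M_m)|\le\Delta,\qquad |X_m-Y_m|\le|X_0-Y_0|+2m\Delta .$$

*The method $N_h$ has order exactly one. For RK4, set I and the step of 1 μs used in [2], it overestimates the growth rate $\sigma$ by between 14% and 16%.*

*Proof.* The variable $V=(U+Y_m)/2$ satisfies $V'=F(V)/2$ and $V(0)=M_m$. Runge–Kutta methods commute with affine changes of variables. So in exact arithmetic both states receive the same increment, $2(\Psi_{h/2}(M_m)-M_m)$. This gives the two bounds.

Where $F$ is smooth, $N_h=\mathrm{id}+hF+\frac{h^2}{4}F'F+O(h^3)$. The exact flow has $h^2/2$ in place of $h^2/4$, so the order is one.

For RK4 the multiplier of the mode $\zeta$ is $f(h\mu)$, where $f(z)=1+z+z^2/4+z^3/24+z^4/192$. We have $\log f=z-z^2/4+z^3/8+\cdots$, and $|\log f|<0.85$ on $|z|=1/2$. Cauchy's estimate gives $|\log f-z+z^2/4|\le|z|^3/2$ for $|z|\le0.02$. In rescaled time $h=0.01888\ldots$ and $\sigma=0.03090\ldots$, so

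$$h^{-1}\log|f(h\mu)|-\sigma=\tfrac h4(1-\sigma^2)\pm0.00018\ \in\ (0.0045,\,0.0049).\qquad∎$$

Thus the gap between the two runs records only rounding errors. It does not see the truncation error, and it gives no enclosure of the solution. The averaged algorithm differs from RK4 even when there is no rounding at all.

### 4.2 What the circuit does

Let $\Omega_n$ be the set of one-sided sequences of zeros and ones with at most $n$ consecutive zeros. The shift on $\Omega_n$ has entropy $\log\eta_n$, where $\eta_n$ is the positive root of $z^{n+1}=z^n+\cdots+z+1$. In particular, $\eta_1=1.618\ldots$ and $\eta_2=1.839\ldots$ Give a turn the symbol 0 if $T<T_1$, and the symbol 1 if $T>T_1$.

**Theorem 2.** *Assume (H1)–(H5). There is a compact set $\Lambda\subset\Sigma$ with $\Pi(\Lambda)\subset\Lambda$, which the itinerary maps continuously onto $\Omega_n$. Every periodic sequence in $\Omega_n$ is the itinerary of a periodic point of the same period. The topological entropy of $\Pi$ on $\Lambda$ is at least $\log\eta_n$. The flow has a compact invariant set with entropy at least $\log\eta_n/(2\pi+T_2)$.*

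*Proof.* By (H5) we can choose $a_0>a$ and $a_{j+1}>ga_j$ so that

$$a_n<A_1,\qquad a_{n-1}e^{\sigma^2/2}+\bar s<1 .$$

Let $Q=\{a_0\le A\le A_2\}\subset\Sigma$, and define

$$Q_0=Q\cap\{T\le T_1,\ a_0\le A^+\le A_2\},\qquad Q_1=Q\cap\{T_1\le T\le T_2,\ a_0\le A^+\le A_2\}.$$

By Lemma 3 these sets are compact, and $\Pi$ maps them continuously into $Q$. They are disjoint, because $T=T_1$ implies $A^+>A_2$.

Say that a path in $Q$ has *class $j$* if it joins $\{A=a_j\}$ to $\{A=A_2\}$. Along such a path, $T$ passes from below $T_1$ to above $T_2$. This has two consequences.

1. The path contains a subpath on which $T$ runs from $T_1$ to $T_2$ within $[T_1,T_2]$. There $A^+$ passes from above $A_2$ to below $a_0$. So a smaller subpath lies in $Q_1$ and is mapped onto a path of class 0.
2. If $j<n$, the path begins with $T=0$. On the initial subpath that ends at the first point with $T=T_1$, $A^+$ passes from $ga_j<a_{j+1}$ to above $A_2$. So a smaller subpath lies in $Q_0$ and is mapped onto a path of class $j+1$.

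Given a sequence in $\Omega_n$, start with a path of class 0 and apply these steps in the prescribed order. The resulting nested compact subpaths have a common point, which has the given itinerary.

Let $\Lambda$ be the set of points whose iterates stay in $Q_0\cup Q_1$ with itinerary in $\Omega_n$. It is compact, and the shift on $\Omega_n$ is a factor of $\Pi|_\Lambda$. This proves the entropy bound for $\Pi$. The bound for the flow follows from Lemma 3(c), the variational principle and Abramov's formula [10], by which the entropy of a suspension is that of the base divided by the mean return time.

For periodic points we use the following theorem [9]. Let $\psi$ be continuous on a compact subset $C$ of a rectangle. Suppose that every path joining the left and right sides has a subpath in $C$ whose image lies in the rectangle and joins these sides. Then $\psi$ has a fixed point in $C$.

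Shift a sequence of period $m$ so that its repeating word ends in 1. Steps 1 and 2 give the hypothesis for $\psi=\Pi^m$, with $C$ the set of points that follow this word. ∎

**Theorem 3.** *The hypotheses hold with $n=2$ for each of the sets I–IV, and for all circuits sufficiently close to them. These circuits have infinitely many periodic solutions and uncountably many bounded solutions with aperiodic itineraries. Their return maps have entropy at least $\log\eta_2>0.609$. For sets I and II the entropy of the flow exceeds $1200\ \mathrm{s}^{-1}$.*

*Proof.* Use the following constants.

| Sets | $\varphi_1$ | $\varphi_2$ | $\theta_0$ | $\bar s$ | $\bar d$ | $a$ | $A_1$ | $A_2$ |
|---|---|---|---|---|---|---|---|---|
| I, II | $\pi/2$ | $\pi$ | $\pi/4$ | 0.0172 | 0.88 | 0.765 | 1.135 | 1.29 |
| III, IV | $3\pi/4$ | $3\pi/2$ | $\pi/3$ | 0.03 | 1.51 | 0.63 | 1.4 | 1.74 |

The inequalities are evaluated in the Appendix. They are strict, so they persist under small changes of the components. For sets I and II, $2\pi+T_2<9.34$ and the rescaled time unit is less than 53 μs. So a turn takes less than 0.5 ms. ∎

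For set IV, the subshift $\Omega_2$ strictly contains the golden-mean subshift $\Omega_1$ of [6]. Our section differs from the one used there, but each of our turns enters the middle region at most once. The entropy bound is therefore not inflated by counting fewer returns.

**Corollary.** *Assume (H1)–(H5). For all sufficiently small $h$, both RK4 and the averaged method $N_h$, taken in exact arithmetic, have a bounded orbit with any prescribed itinerary in $\Omega_n$.*

Here the iterates are joined by straight segments. The symbol of a turn is read at the point of $\Sigma$ nearest to the crossing that begins it.

*Proof.* Both maps are continuous, and their polygonal orbits satisfy $X'=F(X)+O(h)$ on bounded sets. By (2), $s'\ge-\gamma s-O(h)$. So an orbit that starts in $\Sigma$ has $s\ge-O(h)$, with a constant independent of the number of turns.

By Gronwall's inequality, during each turn the polygon stays within $O(h)$ of the true orbit from the nearest point of $\Sigma$. The hypotheses remain valid when $A_2$ is replaced by a slightly larger $A_2'$. Wherever the true $A^+$ is at most $A_2'$, the next crossing of the polygon is therefore transversal and depends continuously on the initial point. It has $s<\bar s$, and its amplitude is $A^++O(h)$.

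Now apply steps 1 and 2 above to one-parameter families of polygons. In each step, first restrict to a subfamily on which the true $A^+$ rises from its lower endpoint value to $A_2'$. Then restrict further using the actual amplitude. All the endpoint inequalities have a margin independent of the turn, so they survive for small $h$. ∎

## 5. CONCLUSION

The periodic output reported in [2] is not evidence against chaos. It comes from a first-order method that changes the growth rate of the scroll by about 15%. The circuit itself has a topological horseshoe, for both the programmed and the tabulated component values. The same inequalities prove chaos for the classical double scroll. For the circuit of [6] they give a larger subshift, without computer assistance.

Chaos is meant here in the topological sense, as in [6]. We do not prove that the chaotic set is attracting, nor determine the long-time fate of the particular initial condition of [2]. The step threshold in the Corollary is also not estimated.

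## APPENDIX

Every entry below is a root of a cubic or an elementary expression in such roots. Entries are given to within one unit of the last digit.

### A.1 Eigenvalues

The real roots of $\chi_0$ and $\chi_1$ are confirmed by a change of sign. The complex roots follow from the sum and product of the roots. Dividing all roots by the outer frequency gives the rescaled eigenvalues.

**Table 2.** Eigenvalues and derived constants.

| | I | II | III | IV |
|---|---|---|---|---|
| real root of $\chi_0$ | −3.910452 | −3.894611 | −3.942129 | −3.988967 |
| real root of $\chi_1$ | 4.450658 | 4.455418 | 2.217395 | 2.250907 |
| outer frequency | 3.735903 | 3.762275 | 3.046988 | 3.092034 |
| $\gamma$ | 1.04672 | 1.03517 | 1.29378 | 1.29008 |
| $\sigma$ | 0.030903 | 0.029319 | 0.060831 | 0.061001 |
| $\lambda$ | 1.19132 | 1.18424 | 0.72773 | 0.72797 |
| $\rho$ | 0.26725 | 0.26466 | 0.31698 | 0.31901 |
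| $\omega$ | 1.03061 | 1.03117 | 0.88979 | 0.89197 |
| $G$ | 2.16128 | 2.13315 | 2.83497 | 2.82542 |
| $k$ | 0.77257 | 0.77679 | 0.61583 | 0.61534 |
| $\ell$ | 0.92426 | 0.91416 | 1.45547 | 1.44295 |
| $z_e$ | 0.68218 | 0.68598 | 0.69279 | 0.68825 |
| $\varepsilon$ | 0.44279 | 0.44650 | 0.32655 | 0.32511 |
| $g$ | 1.21430 | 1.20227 | 1.46552 | 1.46709 |

### A.2 Segments

Substituting $\omega t=\varphi_j$ in (7) and (8), and using (4), gives Table 3. On $E_j$ we have $p=1-s$.

**Table 3.** Entry and exit segments.

| Set, $j$ | $\partial_d u(T_j)$ | $d_j(s)$ | $q$ on $E_j$ | $p$ on $\hat E_j$ | $q$ on $\hat E_j$ |
|---|---|---|---|---|---|
| I, 1 | 4.30 | 0.5646 − 0.8206s | −0.5337 − 0.2570s | 0.7171 + 0.0939s | 0.8530 − 0.8812s |
| I, 2 | 26.8 | 0.7985 − 0.9657s | −0.7676 − 0.1119s | 0.0158 + 0.4428s | 0.6573 + 0.0496s |
| II, 1 | 4.25 | 0.5659 − 0.8146s | −0.5366 − 0.2499s | 0.7165 + 0.0892s | 0.8510 − 0.8806s |
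| II, 2 | 26.2 | 0.8025 − 0.9611s | −0.7732 − 0.1034s | 0.0077 + 0.4465s | 0.6537 + 0.0462s |
| III, 1 | 7.66 | 1.0050 − 1.3396s | −0.9441 − 0.0151s | 0.3834 + 0.3576s | 1.2818 − 0.4488s |
| III, 2 | 50.7 | 1.3428 − 1.4082s | −1.2820 + 0.0536s | 0.0877 − 0.0230s | 0.4419 + 0.2749s |
| IV, 1 | 7.58 | 1.0042 − 1.3371s | −0.9432 − 0.0140s | 0.3881 + 0.3551s | 1.2748 − 0.4485s |
| IV, 2 | 50.0 | 1.3422 − 1.4059s | −1.2812 + 0.0548s | 0.0945 − 0.0220s | 0.4385 + 0.2737s |

By (5), for all four sets, $A$ decreases with $s\in[0,\bar s]$ on $E_1$, $E_2$ and $\hat E_1$, and increases on $\hat E_2$. The extreme values needed in (H4) are therefore attained at $s=0$ on $E_2$, and at $s=\bar s$ on the other three segments.

### A.3 Inequalities

The conditions $k<1$, $(G+1)\bar s<1$, $\bar s<z_e$ and $0<d_j<\bar d$ are immediate from Tables 2 and 3. Table 4 gives the left-hand sides of the others.

**Table 4.** Verification of (H1)–(H5) with $n=2$.

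| Inequality | I | II | III | IV |
|---|---|---|---|---|
| $(1+\varepsilon)z_e<1$ | 0.984 | 0.992 | 0.919 | 0.912 |
| last of (H1), $<\ell$ | 0.851 | 0.854 | 1.001 | 0.992 |
| first of (H2), $<\bar d$ | 0.866 | 0.865 | 1.505 | 1.506 |
| second of (H2), $<\bar s$ | 0.01640 | 0.01716 | 0.0289 | 0.0292 |
| third of (H2), $<1$ | 0.951 | 0.951 | 0.929 | 0.929 |
| $\gamma(1-k)>\rho$ | – | – | 0.497 | 0.496 |
| (H3), $<6/5$ | – | – | 1.184 | 1.175 |
| (H3), $>(1+\sigma)/5$ | – | – | 0.256 | 0.254 |
| $\min_{E_1}A>A_1$ | 1.1379 | 1.1385 | 1.4191 | 1.4185 |
| $\max_{E_2}A<A_2$ | 1.2864 | 1.2887 | 1.7183 | 1.7178 |
| $\min_{\hat E_1}gA>A_2$ | 1.3053 | 1.2918 | 1.8019 | 1.7967 |
| $\max_{\hat E_2}gA<a$ | 0.7627 | 0.7522 | 0.6178 | 0.6161 |
| $ag^2<A_1$ | 1.128 | 1.106 | 1.353 | 1.356 |
| $age^{\sigma^2/2}+\bar s<1$ | 0.947 | 0.937 | 0.955 | 0.956 |
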